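# Addition Cayley graphs that beat the eigenvalue bound, and Green's problem on large non-sumsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every abelian group of order $n$ has, for every $t\le n$, an addition Cayley graph of degree $t$ with independence number $n^{1+o(1)}/t$. This is optimal up to the $o(1)$. As a consequence we determine the exponent in a problem of Green: the smallest subset of $\mathbb Z_p$ whose complement is not a sumset $A+A$ has size $p^{1/2+o(1)}$. The best previous upper bound was $p^{3/5+o(1)}$. For threefold and fourfold sumsets we show that the exponents are $1/2$ and $2/5$.

## 1. Introduction

Let $G$ be an abelian group of order $n$ and let $S\subseteq G$. The *addition Cayley graph* $\mathrm{Cay}^+(S)$ joins $x$ and $y$ when $x+y\in S$. Grynkiewicz, Lev and Serra [10] determined its connectivity. We study a large-scale counterpart of their question: how small can $S$ be if every large set spans an edge, or if any two large sets are joined by one?

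### Previous results

A graph of degree $t$ has an independent set of size at least $n/(t+1)$, where loops are ignored. For addition Cayley graphs on a general group, and in particular on $\mathbb Z_p$, the smallest independence number known to be attainable was
$$\tilde O\big(\min\{n/\sqrt t,\ (n/t)^{3/2}\}\big).$$
Here $\tilde O$ hides powers of $\log n$. The first term is the eigenvalue bound, used by Alon [2, 3]. The second is due to Alon and Pham [4]. Both come from random $S$, and at $t=\sqrt n$ both give $n^{3/4}$. Sharper results are known for very dense $S$; see for example [6, 9].

Write $kA=A+\dots+A$ with $k$ summands. Let $f_k(G)$ be the largest integer $f$ such that every subset of $G$ of size at least $n-f$ has the form $kA$. Green asked for the size of $f_2(\mathbb Z_p)$ for prime $p$ (see [2]). The following bounds were known.

- Alon [2] proved $f_2(\mathbb Z_p)\ge c\sqrt{p/\log p}$.
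- Gowers and Green (see [2]), and Alon [2], proved $f_2(\mathbb Z_p)=\tilde O(p^{2/3})$. Alon and Pham [4] improved this to $f_2(G)=\tilde O(n^{3/5})$.
- Chae and Lee [7] proved $f_k(G)=\tilde O(n^{(2k-1)/(4k-3)})$ and $f_k(\mathbb Z_p)\ge p^{1/k-o(1)}$. They report similar independent results of Balogh, Lee and Methuku. For the lower bound see also [1].

### New results

Logarithms are to base 2, $n\ge4$, and $C$ is an absolute constant.

**Theorem 1.** Let $Q=\exp(C(\log\log n)^3)$. For every integer $1\le t\le n$ there is a set $S\subseteq\mathbb Z_n$ of size $t$ that meets $A+B$ whenever $|A|,|B|\ge Qn/t$.

**Theorem 2.** Let $G$ be any abelian group of order $n$, and let $Q=\exp(C\sqrt{\log n}\,\log\log n)$. For every integer $1\le t\le n$ there is a set $S\subseteq G$ of size $t$ with the following property. If $|A|\ge Qn/t$ and $g\in G$, then $a+a'+g\in S$ for some distinct $a,a'\in A$. In particular, $\mathrm{Cay}^+(S)$ has independence number less than $Qn/t$.

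**Theorem 3.** Fix $k\ge2$ and put $\theta_k=\dfrac{\lceil k/2\rceil}{k+\lceil k/2\rceil-1}$.

(a) Every abelian group of order $n$ satisfies $f_k(G)\le n^{\theta_k+o(1)}$. For cyclic groups, $f_k(\mathbb Z_n)\le n^{\theta_k}\exp(O((\log\log n)^3))$.

(b) If $k\ge3$ and $p$ is prime, then $f_k(\mathbb Z_p)\ge p^{2/(k+1)-o(1)}$.

Together with Alon's lower bound, this gives
$$c\sqrt{p/\log p}\ \le\ f_2(\mathbb Z_p)\ \le\ \sqrt p\,\exp\big(O((\log\log p)^3)\big).$$
For every $k\ge3$, both previous exponents are improved. The exponent of $f_k(\mathbb Z_p)$ is now determined in three cases.

| $k$ | previous range | true exponent |
|---|---|---|
| 2 | $[1/2,\ 3/5]$ | $1/2$ |
| 3 | $[1/3,\ 5/9]$ | $1/2$ |
| 4 | $[1/4,\ 7/13]$ | $2/5$ |

Our sets $S$ are structured. We do not prove Alon's conjecture that *random* Cayley graphs have independence number $\tilde O(n/t)$ (see [3, 4]), and we do not reduce $Q$ to a power of $\log n$.

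### Method and credit

Suppose that we have a short list of sets $P$, each with $|P+P|$ not much larger than $K$. Suppose also that for every $A$ of density $1/K$, some $P$ on the list makes $A+P$ cover more than half of $G$. Then $A+A+P+P=G$, so the union of the sets $-(P+P)$ meets every such $A+A$. This is an additive form of the way Wigderson and Zuckerman [17] used randomness extractors to beat the eigenvalue bound for general graphs. Both of our constructions are variants of it.

For cyclic groups we use a recursion that reduces sparse sets modulo a product of small primes and restricts dense sets to cosets of a finite subgroup of the circle. Both steps rest on Lemma 4, which recasts Trevisan's extractor argument [16] for submodular functions. Its proof uses the Nisan–Wigderson generator [11], the weak designs of Raz, Reingold and Vadhan [13], and the idea of Ta-Shma, Umans and Zuckerman [15] that the generator's tables form a lossless condenser.

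For general groups we reuse one random seed along a chain of subgroups, as in extraction from block sources [8, 12]. A coupling argument handles extensions that do not split.

Throughout we may assume that $n$ is large. For bounded $n$, Theorems 1 and 2 are vacuous once $C$ is large enough.

## 2. Cyclic groups: proof of Theorem 1

### 2.1 A lemma on submodular functions

Let $\Omega$ be a finite set. Call $\psi:2^\Omega\to\mathbb R$ a *polymatroid* if $\psi(\varnothing)=0$ and the increments $\psi(I\cup\{\omega\})-\psi(I)$ are non-negative and non-increasing in $I$. Put
$$\partial\psi(I)=\mathbb E_{\omega\in\Omega}\big[\psi(I\cup\{\omega\})-\psi(I)\big].$$
This quantity is also non-increasing in $I$.

**Lemma 4.** Let $r,\ell\ge1$ be integers and let $|\Omega|=2^r$. There is a family $\mathcal F$ of at most $\ell\,2^{11r^2}$ subsets of $\Omega$, each of size at most $1.1\ell$, such that every polymatroid $\psi$ satisfies $\psi(F)\ge\ell\,\partial\psi(F)$ for some $F\in\mathcal F$.

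*Proof.* Identify $\Omega$ with $\{0,1\}^r$ and put $u=11r$. For $w,w'\in[u]^r$, let $a(w,w')$ be the number of coordinates in which they agree. For uniformly random $w$ we have $\mathbb E\,2^{a(w,w')}=(1+1/u)^r<1.1$. So we can choose $w_1,\dots,w_\ell$ one at a time with
$$\sum_{j<i}2^{a(w_i,w_j)}\le1.1(i-1).$$

For a matrix $y\in\{0,1\}^{r\times u}$, put $y(w)=(y_{1,w(1)},\dots,y_{r,w(r)})\in\Omega$ and $J_i=\{y(w_1),\dots,y(w_i)\}$. Let $I_i$ be the set of all $y'(w_j)$, where $j<i$ and $y'$ agrees with $y$ outside the $r$ entries read by $w_i$. Then $J_{i-1}\subseteq I_i$ and $|I_i|\le1.1(i-1)$. Hence $F_i=I_i\cup J_\ell$ has size at most $1.1\ell$. Let $\mathcal F$ consist of the sets $F_i$, over all $i$ and $y$.

Now choose $y$ uniformly. The element $y(w_i)$ is uniform on $\Omega$ and independent of $I_i$. Therefore
$$\mathbb E[\psi(J_i)-\psi(J_{i-1})]\ge\mathbb E[\psi(I_i\cup\{y(w_i)\})-\psi(I_i)]=\mathbb E\,\partial\psi(I_i)\ge\mathbb E\,\partial\psi(F_i).$$
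Summing over $i$ gives
$$\frac1\ell\sum_i\mathbb E\,\psi(F_i)\ge\mathbb E\,\psi(J_\ell)\ge\sum_i\mathbb E\,\partial\psi(F_i).$$
So some pair $(i,y)$ has the required property. ∎

### 2.2 A short list of moduli

Put
$$m=\log n,\qquad r=\lceil100\log m\rceil,\qquad\Lambda=1.01r,\qquad\varepsilon=2^{-0.98r}.$$
Let $\Omega$ be the set of the first $2^r$ primes. By Chebyshev's estimate they are all at most $2^\Lambda$. Since $10m/2^r\le\varepsilon$, we also have:

$(*)$ A non-zero integer of absolute value at most $n^{10}$ is divisible by at most an $\varepsilon$-fraction of the primes in $\Omega$.

Take $\mathcal F$ from Lemma 4 with $\ell=\lfloor m/(25\Lambda)\rfloor$, and let $\mathcal I$ be the family of unions of at most 20 members of $\mathcal F$. Put $M_I=\prod_{p\in I}p$ and $\mathcal M=\{M_I:I\in\mathcal I\}$. Since $20\cdot1.1\,\ell\Lambda\le0.88m$,
$$|\mathcal M|\le2^{O(r^2)},\qquad M\le n^{0.9}\ \text{ for all }M\in\mathcal M.\tag{1}$$

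**Lemma 5.** Let $\psi_1,\psi_2$ be polymatroids on $\Omega$ with $\psi_i(\Omega)\le m/2+1$ and $\psi_i(\{p\})\le\Lambda$ for all $p$. Then some $I\in\mathcal I$ satisfies $\partial\psi_i(I)\le0.9\Lambda=0.909r$ for both $i$.

*Proof.* Start with $I=\varnothing$, and call $i$ *active* if $\partial\psi_i(I)>0.9\Lambda$. While some index is active, apply Lemma 4 to the polymatroid
$$F\mapsto\sum_{i\text{ active}}\big(\psi_i(I\cup F)-\psi_i(I)\big),$$
and replace $I$ by $I\cup F$.

Inactive indices stay inactive, so at most two steps change the set of active indices. In any other step, the active functions increase by at least $0.9\ell\Lambda$ on average. Each increases by at most $|F|\Lambda\le1.1\ell\Lambda$, so each increases by at least $0.7\ell\Lambda$.

An index that is active at a given step was active at all earlier steps. So the number of steps is at most $2+(m/2+1)/(0.7\ell\Lambda)\le20$. ∎

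Let $\mathbb T=\mathbb R/\mathbb Z$, with Lebesgue measure $\mu$, and let $H_M\cong\mathbb Z_M$ be its subgroup of order $M$. Define $\kappa:\mathbb T\to\mathbb Z_n$ by $\kappa(x)=\lfloor nx\rfloor$. Then
$$\kappa(x+y)-\kappa(x)-\kappa(y)\in\{0,1\}.\tag{2}$$
For $A\subseteq\mathbb Z_n$, write $A^*=\kappa^{-1}(A)$.

**Lemma 6.**

(a) Let $A,B\subseteq\{0,\dots,n-1\}$ be non-empty sets of size at most $2\sqrt n$. For some $M\in\mathcal M$,
$$|A\bmod M|\ge\varepsilon|A|/20\quad\text{and}\quad|B\bmod M|\ge\varepsilon|B|/20.$$

(b) Let $A,B\subseteq\mathbb Z_n$ have size at least $\sqrt n$. For some $M\in\mathcal M$,
$$\mu\Big\{x:\ |A^*\cap(x+H_M)|\ge\frac{M|A|}{32n}\Big\}\ge\varepsilon,$$
and the same inequality holds for $B$.

*Proof.* In each part we attach to $A$ a polymatroid $\psi$ that satisfies the hypotheses of Lemma 5. We then show that $\partial\psi(I)\le0.909r$ implies the conclusion for $A$ with $M=M_I$. Lemma 5 supplies one $I$ that works for both $A$ and $B$.

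(a) Let $X$ be uniform on $A$, and let $\psi(I)$ be the Shannon entropy of $X\bmod M_I$. This is the joint entropy of $(X\bmod p)_{p\in I}$, so it is a polymatroid with the required bounds.

Condition on a value of $X\bmod M$ that is taken by at least $1/\varepsilon$ elements of $A$. By $(*)$, two independent samples from this fibre agree modulo a random $p\in\Omega$ with probability at most $2\varepsilon$. Entropy is at least minus the logarithm of the collision probability. So by Jensen's inequality, the entropy of $X\bmod p$ on this fibre, averaged over $p$, is at least $\log(1/(2\varepsilon))\ge0.96r$.

Such fibres therefore contain at most a fraction $0.909/0.96<0.95$ of $A$. The other fibres contain at least $|A|/20$ elements in total, so there are at least $\varepsilon|A|/20$ of them.

(b) For a probability density $f$ on $\mathbb T$, put $D(f)=\int f\log f\ge0$. Let $E_I$ denote averaging over cosets of $H_{M_I}$, and write $E_p=E_{\{p\}}$. These operators commute, and $E_{I\cup J}=E_IE_J$. Put
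$$g=1_{A^*}/\mu(A^*),\qquad\psi(I)=D(g)-D(E_Ig).$$
With $h=E_Ig$, the increment of $\psi$ at $p$ is
$$D(h)-D(E_ph)=\int h\log\frac h{E_ph}.$$
This is a relative entropy, so it is non-negative. By the data processing inequality, it does not increase when $h$ is replaced by $E_Jh$. It is at most $\log p$, because $E_ph\ge h/p$. Finally, $\psi\le D(g)\le m/2$. So $\psi$ satisfies the hypotheses of Lemma 5.

Suppose now that $\partial\psi(I)\le0.909r$. The function
$$h(x)=\frac{n\,|A^*\cap(x+H_M)|}{M|A|}$$
is constant on each interval $[j/(nM),(j+1)/(nM))$, and its non-zero values lie in $[1/n,n]$. Consider the non-empty level sets $L_i=\{2^i\le h<2^{i+1}\}$. There are at most $2m+2$ of them. Put $w_i=\int_{L_i}h$ and $h_i=h1_{L_i}/w_i$.

The $h_i$ have disjoint supports, so $D(h)=\sum w_iD(h_i)+\sum w_i\log w_i$. By convexity of $D$,
$$D(h)-D(E_ph)\ge\sum_iw_i\big(D(h_i)-D(E_ph_i)\big)-\log(2m+2).\tag{3}$$
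Every term of the sum is non-negative.

Call $L_i$ *thin* if $\beta:=\mu(L_i)\le\varepsilon$, and consider a thin level. We have $D(h_i)\ge\log(1/\beta)$ and $\|h_i\|_2^2\le\|h_i\|_\infty\le2/\beta$. The total variation of $h_i$ is at most $2nM$, so $|\widehat{h_i}(\xi)|\le n^2/|\xi|$ for $\xi\neq0$. Hence the frequencies $|\xi|>n^{10}$ contribute at most 1 to $\sum|\widehat{h_i}(\xi)|^2$. By $(*)$,
$$\mathbb E_p\|E_ph_i\|_2^2=\mathbb E_p\sum_{p\mid\xi}|\widehat{h_i}(\xi)|^2\le1+\frac{2\varepsilon}\beta+1\le\frac{4\varepsilon}\beta.$$
Since $D(f)\le\log\|f\|_2^2$, Jensen's inequality gives
$$\mathbb E_p\big[D(h_i)-D(E_ph_i)\big]\ge\log\frac1{4\varepsilon}\ge0.97r.$$

Average (3) over $p$ and use $\log(2m+2)\le0.011r$. It follows that the thin levels have total weight at most $0.92/0.97<0.95$. The levels on which $h<1/32$ have total weight at most $1/32$. So some level is not thin and has $h\ge1/32$ on it. This is the claim. ∎

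### 2.3 The recursion

For real $K>0$ and $W\ge1$, a *$(K,W)$-scheme* in $\mathbb Z_n$ consists of a fixed set $T$ and a random set $P$ such that:

- $|T|\le WK$, and $P+P\subseteq T$ always;
- $\mathbb E\big[|A+P|\,|B+P|\big]\ge n^2/W$ whenever $|A|,|B|\ge n/K$.

**Proposition 7.** For every $K>0$, the group $\mathbb Z_n$ has a $(K,W)$-scheme with $W=\exp(O((\log\log n)^3))$.

*Proof.* The value $W=n$ always works: take $P=T=\mathbb Z_n$ if $K\ge1$, and $P=T=\varnothing$ otherwise. This covers bounded $n$.

Let $n$ be large, and suppose that $W'$ works for all $K$ in all cyclic groups of order at most $n^{0.9}$. We show that
$$W=100\,|\mathcal M|\,\varepsilon^{-2}\,W'\tag{4}$$
works in $\mathbb Z_n$. By (1), $W/W'=\exp(O((\log\log n)^2))$. The recursion has depth $O(\log\log n)$, so this will prove the proposition.

In both cases below, the random set $P$ is generated by first choosing $M\in\mathcal M$ uniformly.

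*Case 1: $K>\sqrt n$.* For each $M$, take a $(K_M,W')$-scheme $(T_M,P_M)$ in $\mathbb Z_M$, where $K_M=20KM/(\varepsilon n)$. Let $P$ and $T$ be the reductions modulo $n$ of the integer sets
$$\{x:|x|<n,\ x\bmod M\in P_M\}\qquad\text{and}\qquad\bigcup_{M\in\mathcal M}\{x:|x|<2n,\ x\bmod M\in T_M\}.$$
Then $P+P\subseteq T$ and $|T|\le\sum_M(5n/M)W'K_M\le WK$.

Given $A$ and $B$, shrink them to size $\lceil n/K\rceil\le2\sqrt n$ and represent them in $\{0,\dots,n-1\}$. For the modulus $M$ of Lemma 6(a), their reductions $\bar A,\bar B$ modulo $M$ have size at least $M/K_M$.

Every $z\in\{0,\dots,n-1\}$ with $z\bmod M\in\bar A+P_M$ lies in $A+P$. So $|A+P|\ge\frac n{2M}|\bar A+P_M|$, and likewise for $B$. Hence
$$\mathbb E\big[|A+P|\,|B+P|\big]\ge\frac{n^2}{4|\mathcal M|W'}.$$

*Case 2: $K\le\sqrt n$.* For each $M$, take a $(32K,W')$-scheme $(T_M,P_M)$ in $H_M$. Put
$$P=\kappa(P_M),\qquad T=\bigcup_{M\in\mathcal M}\big(\kappa(T_M)-\{0,1\}\big).$$
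By (2), $P+P\subseteq T$. Also $|T|\le64|\mathcal M|W'K\le WK$.

Given $A$ and $B$, take $M$ from Lemma 6(b), and write $A_x=(A^*-x)\cap H_M$. By (2),
$$\frac{2|A+P|}n\ge\mu(A^*+P_M)=\int_{\mathbb T}\frac{|A_x+P_M|}M\,dx,$$
and likewise for $B$. The pairs $(x,x')$ with $|A_x|,|B_{x'}|\ge M/(32K)$ have measure at least $\varepsilon^2$. Applying the scheme in $H_M$ to each such pair gives
$$\mathbb E\big[|A+P|\,|B+P|\big]\ge\frac{\varepsilon^2n^2}{4|\mathcal M|W'}.$$

This proves (4) in both cases. ∎

*Proof of Theorem 1.* Let $W$ be as in Proposition 7. By Hoeffding's inequality and a union bound (as in [5]), there is a non-empty multiset $R$ of $O(W\log n)$ elements of $\mathbb Z_n$ with $|\mathbb E_{x\in R}\chi(x)|<W^{-1/2}$ for every non-trivial character $\chi$.

Suppose that $|U||V|\ge n^2/W$. By Fourier inversion, Cauchy–Schwarz and Parseval, the number of representations of $x$ in $U+V$, averaged over $x\in R$, exceeds
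$$|U||V|/n-W^{-1/2}\sqrt{|U||V|}\ge0.$$
So $R$ meets $U+V$.

Take a $(K,W)$-scheme $(T,P)$ with $K=t/Q$, and put $S=R-T$. If $|A|,|B|\ge n/K$, then some outcome of $P$ has $|A+P||B+P|\ge n^2/W$. For that outcome $R$ meets $A+B+P+P$, so $S$ meets $A+B$.

Finally, $|S|=O(W^2K\log n)$, which is at most $t$ if $C$ is large. Add arbitrary elements to reach size $t$. ∎

## 3. All abelian groups: proof of Theorem 2

Call $S$ *$s$-hitting* if for every $A$ with $|A|\ge s$ and every $g$, there are distinct $a,a'\in A$ with $a+a'+g\in S$.

**Lemma 8.** Let $G=G_0>G_1>\dots>G_j=\{0\}$. Suppose that each $\Gamma_i=G_{i-1}/G_i$ is elementary abelian of order $q_i\le q$. Put $E=(2\log q+2)^j$. For every $s\ge1$, the group $G$ has an $s$-hitting set of size at most
$$2jq\,E^2(16j^2)^j\,|G|/s.$$

*Proof.* If $s<2E$, take $S=G$. Assume from now on that $s\ge2E$.

*Step 1: regular trees.* View a set $A$ as a tree whose nodes at depth $i$ are the $G_i$-cosets that meet $A$. For $d=(d_1,\dots,d_j)$, call $A$ *$d$-regular* if every node at depth $i-1$ has exactly $d_i$ children.

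By a standard pigeonhole argument, every non-empty $A$ has a regular subset of size at least $|A|/E$ in which all $d_i$ are powers of two. Indeed, treat $i=j,j-1,\dots,1$ in turn. Classify the nodes at depth $i-1$ by the dyadic range of their number of children, keep the class containing the most elements, and trim each number of children down to a power of two. At this stage all nodes at depth $i$ contain equally many elements, so the step loses a factor of at most $2(\log q+1)$.

If $|A|\ge s$, then some $d_i\ge2$. Divide the children of each node at depth $i-1$ into two equal halves, and halve $d_i$. This gives disjoint sets $A_1,A_2\subseteq A$ that are $d$-regular for the same $d$, where
$$\prod_id_i\ge s/(2E).\tag{5}$$
There are at most $E$ possible vectors $d$.

*Step 2: the construction for a fixed $d$.* Identify $\Gamma_i$ with the additive group of $\mathbb F_{q_i}$, and put $x_i=4j^2q_i/d_i$. If $x_i\ge q_i$, let $P_i^0=\Gamma_i$. Otherwise choose $P_i^0$ with
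$$x_i\le|P_i^0|\le2x_i,\qquad|P_i^0+P_i^0|\le2|P_i^0|.$$
A coordinate subspace over the prime field, times an interval in the next coordinate, has these properties.

Divide $[0,1)$ into $q_i-1$ equal intervals, labelled by the elements of $\mathbb F_{q_i}^\times$. For $\omega\in[0,1)$, let $y_i(\omega)$ be the label of the interval containing $\omega$. We use the same $\omega$ for all $i$. So the tuple $(y_i(\omega))_i$ takes at most $jq$ values, while each coordinate is uniform when $\omega$ is uniform.

Put $P_i=y_i(\omega)P_i^0$. Let $T_i\subseteq G_{i-1}$ contain one representative of each coset in $P_i+P_i$, chosen to depend only on $d_i$ and $y_i(\omega)$. Let $S$ be the union of the sets $T_1+\dots+T_j$, over all $\omega$ and all $d$ satisfying (5). Each of these sets has size at most
$$\prod_i16j^2q_i/d_i\le(16j^2)^j\,2E|G|/s.$$
So $S$ satisfies the stated size bound.

*Step 3: choosing $\omega$.* Let $v$ be a node at depth $i-1$ in the tree of $A_1$ or of $A_2$. Choose a child $c$ of $v$ and an element $b\in P_i$, uniformly and independently. Let $\tau(v)$ be the total variation distance between $c-b$ and a uniform $G_i$-coset in $v$. If $P_i=\Gamma_i$, then $\tau(v)=0$.

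Otherwise, note that multiplication by $\mathbb F_{q_i}^\times$ permutes the non-trivial characters of $\Gamma_i$ transitively. So for each such character $\chi$, Parseval's identity gives
$$\mathbb E_\omega\big|\mathbb E_{b\in P_i}\chi(b)\big|^2=\frac{q_i/|P_i^0|-1}{q_i-1}\le\frac1{|P_i^0|}.$$
By Cauchy–Schwarz and Parseval,
$$\mathbb E_\omega\tau(v)\le\frac12\sqrt{\frac{q_i}{d_i|P_i^0|}}\le\frac1{4j}.$$

In each tree, define $e(v)=0$ for leaves, and $e(v)=\tau(v)+\mathbb E_c\,e(c)$ for other nodes. Then $\mathbb E_\omega\,e(\text{root})\le1/4$ in each tree. Fix $\omega$ for which the two root values have sum less than 1.

*Step 4: coupling.* We prove the following statement by downward induction on $i$.

> Let $v,v'$ be nodes at depth $i-1$ of $A_1,A_2$ with $e(v)+e(v')<1$. For every $z\in v+v'$ there are $a\in A_1\cap v$ and $a'\in A_2\cap v'$ with $a+a'-z\in T_i+\dots+T_j$.

For $i=j+1$ the nodes are single points and the empty sum is $\{0\}$, so the statement is trivial.

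For $i\le j$, take $(c,b)$ at $v$ and $(c',b')$ at $v'$ as in Step 3. The cosets $c-b$ and $z-(c'-b')$ are within distance $\tau(v)$ and $\tau(v')$, respectively, of a uniform $G_i$-coset in $v$. So we can couple the two pairs in such a way that these cosets coincide with probability at least
$$1-\tau(v)-\tau(v')>\mathbb E[e(c)+e(c')].$$
By Markov's inequality, there is an outcome in which they coincide and $e(c)+e(c')<1$. In that outcome $z+u\in c+c'$, where $u\in T_i$ represents $b+b'$. Apply the induction hypothesis to $c$, $c'$ and $z+u$.

At the roots, taking $z=-g$ gives $a+a'+g\in S$. We have $a\ne a'$ because $A_1$ and $A_2$ are disjoint. ∎

*Proof of Theorem 2.* Put $b=\lceil\sqrt{\log n}\,\rceil$. Using invariant factors, write
$$G=G'\times\mathbb Z_{n_1}\times\dots\times\mathbb Z_{n_l},$$
where $G'$ has exponent at most $2^b$ and each $n_i>2^b$. Then $l\le b$.

Write the exponent of $G'$ as a product $p_1p_2\cdots$ of at most $b$ primes. The chain $G'\ge p_1G'\ge p_1p_2G'\ge\cdots$ has elementary abelian quotients. Refine each quotient into pieces of order in $[2^b,2^{2b}]$ and at most one smaller piece. This gives at most $2b$ pieces in total.

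Fix a prime $p\in(2^b,2^{b+1}]$. Write $3n_i=p^{a_i}x_i$ with $a_i$ an integer and $x_i\in[1,p)$ real. Choose a prime $p_i'\in[x_i,2x_i]$, and put $N_i=p^{a_i}p_i'$, so that $3n_i\le N_i\le6n_i$.

The group $\tilde G=G'\times\prod_i\mathbb Z_{N_i}$ has order at most $6^bn$. It has a chain as in Lemma 8 with $j=O(b)$ and $q=2^{O(b)}$. Hence it has an $s$-hitting set $\tilde S$ of size at most $2^{O(b\log b)}n/s$.

Define $\iota:G\to\tilde G$ and $\pi:\tilde G\to G$ to be the identity on $G'$. In each other coordinate, they take the least non-negative representative and reduce it by the new modulus. Then $\iota$ is injective, and $N_i\ge3n_i$ gives
$$\pi\big(\iota(a)+\iota(a')+\iota(g)\big)=a+a'+g.$$
So $\pi(\tilde S)$ is $s$-hitting in $G$. Take $s=Qn/t$ and add arbitrary elements to reach size $t$. ∎

## 4. Large sets that are not sumsets: proof of Theorem 3(a)

We use Plünnecke's inequality in the following form (see [14]).

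> Let $U,A$ be finite non-empty subsets of an abelian group, and let $1\le i\le l$. If $|U+iA|\le\alpha|U|$, then some non-empty $X\subseteq U$ satisfies $|X+lA|\le\alpha^{l/i}|X|$.

Let $Q$ be as in Theorem 1 if $G$ is cyclic, and as in Theorem 2 otherwise. Put $h=\lfloor k/2\rfloor$. If $k\le3$, put $t=\lceil\sqrt{Qn}\,\rceil$. If $k\ge4$, put
$$\rho=\frac{k-1}{h-1}\ge2,\qquad t=\Big\lceil(8Q^\rho n^{\rho-1})^{1/(2\rho-1)}\Big\rceil.$$
Since $(\rho-1)/(2\rho-1)=\theta_k$, in both cases $t=O(Qn^{\theta_k})$.

Let $S_1$ be the set of size $t$ given by the relevant theorem. There are at most $(n+1)^t$ sets $U$ of size at most $t$. So a random choice gives a set $S_2$ of size $O(t\log n)$ that meets $kU$ whenever $|U|\le t$ and $|kU|\ge n/2$.

Suppose that $kA=G\setminus(S_1\cup S_2)$. For large $n$ we have $|kA|\ge3n/4$. The set $kA$ contains a translate of $hA+hA$ and misses $S_1$, so
$$|hA|<Y:=Qn/t.$$
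If $k\le3$, this says $|A|\le t$, which contradicts the choice of $S_2$.

If $k\ge4$, we iterate Plünnecke's inequality, following Ruzsa [14]. Start with $U=A$. While $|U|>t$, use $|U+(h-1)A|\le Y$ to find a non-empty $X\subseteq U$ with
$$|X+(k-1)A|\le(Y/|U|)^\rho|X|,$$
and remove $X$ from $U$.

The quantities $|X|/|U|^\rho$ from all steps but the last sum to at most $\sum_{u>t}u^{-\rho}\le t^{1-\rho}$. The last one is also at most $t^{1-\rho}$. So the final set $U$ satisfies $|U|\le t$ and
$$|(A\setminus U)+(k-1)A|\le2Y^\rho t^{1-\rho}\le n/4.$$
Every other element of $kA$ lies in $kU$, so $|kU|\ge n/2$. Then $S_2$ meets $kU\subseteq kA$, a contradiction.

Therefore $f_k(G)<|S_1\cup S_2|=O(Qn^{\theta_k}\log n)$. ∎

## 5. The lower bound: proof of Theorem 3(b)

The earlier lower bounds [1, 2, 7] delete elements from a random set. We apply the same method to the union of a random set and a much longer interval.

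Fix $k\ge3$ and a small $\delta>0$, and let $p$ be a large prime. Implied constants in this section depend on $k$ and $\delta$. Put
$$v=\lceil p^{1/(k+1)}\rceil,\qquad I=\{0,\dots,v^2-1\},\qquad t=v^2p^{-\delta},\qquad J=\lceil\log^2p\rceil.$$
Then $p\le v^{k+1}\le2p$. It suffices to show that $\mathbb Z_p\setminus S$ is a $k$-fold sumset whenever $|S|\le t$.

Since $k\ge3$, we have $|S-kI|\le kv^2t\le2kp^{1-\delta}<p$. Translates of $k$-fold sumsets in $\mathbb Z_p$ are $k$-fold sumsets. So after translating $S$ we may assume that $S\cap kI=\varnothing$.

**The set $A$.** Take $J$ batches, each made of $k-1$ lists of $v$ labels. There are $u=J(k-1)v$ labels in total. Give the labels independent uniform values in $\mathbb Z_p$.

Consider formal sums of $k$ terms, each term being a label or an element of $I$, with repetition allowed. Call such a sum *bad* if its value lies in $S$. Every bad sum contains a label. For each bad sum:

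- if exactly one of its terms comes from $I$, delete that element of $I$;
- otherwise, delete all its labels.

Let $A$ consist of the surviving elements of $I$ and the values of the surviving labels. Then $kA\cap S=\varnothing$. It remains to show that each fixed $g\notin S$ lies in $kA$ with probability $1-o(1/p)$.

**Representations exist.** A *candidate* is a choice of one label from each list of a single batch. It is a *representation* if its values $b_1,\dots,b_{k-1}$ satisfy $x:=g-\sum b_i\in I$. A representation is *killed* if $x$ or one of its labels is deleted.

Within a batch, the sums of different candidates are pairwise independent. The expected number of representations in a batch is $v^{k+1}/p\in[1,2]$. By the second moment method, each batch contains a representation with probability at least $1/2$, and different batches are independent.

Put $w=k\lceil2/\delta\rceil$. With probability $1-o(1/p)$, at least $w$ batches contain a representation.

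**Few representations are killed.** Fix $w$ candidates in distinct batches, and condition on all of them being representations. Each gives a *block* $(x,b_1,\dots,b_{k-1})$, which is uniform subject to $x\in I$ and $x+\sum b_i=g$. Call the labels outside these blocks *free*. The blocks and the values of the free labels are mutually independent.

If a block is killed, then it has a *witness* of one of three types:

1. its element $x$ and $k-1$ labels, with sum in $S$;
2. $k$ labels, at least one from the block, with sum in $S$;
3. between 1 and $k-2$ labels, at least one from the block, with sum in $S-kI$.

A witness involves at most $k$ blocks. So if all $w$ blocks are killed, we can greedily choose a sequence of $w/k$ witnesses, each belonging to a block not involved in any earlier witness. We take a union bound over such sequences, one witness at a time. There are two cases for the next witness.

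*It contains a free label not used in earlier witnesses.* That label has a coefficient between 1 and $k$, so the sum is uniform given all other variables. There are $O(u^{k-1})$ choices of types 1 and 2, and $O(u^{k-3})$ choices of type 3. Their total conditional probability is
$$O\big(u^{k-1}t/p+u^{k-3}v^2t/p\big)=O(J^{k-1}p^{-\delta}).$$

*It contains no such label.* Then there are only $O(1)$ choices. Condition on everything except the block to which the witness belongs. The sum has the form $c_0x+\sum_ic_ib_i+\text{constant}$, with integer coefficients between 0 and $k$.

If $c_1,\dots,c_{k-1}$ are not all equal, then the sum is uniform on $\mathbb Z_p$, and the probability is at most $kv^2t/p=O(p^{-\delta})$. This always applies to type 3.

Otherwise they have a common value $c$, and the sum equals $(c_0-c)x+\text{constant}$. If $c_0\ne c$, then the probability is at most $t/|I|=p^{-\delta}$. If $c_0=c$, then the sum is the representation itself. Its value is $g\notin S$, so the probability is zero.

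Hence all $w$ blocks are killed with conditional probability $O\big((J^{k-1}p^{-\delta})^{w/k}\big)=p^{-2+o(1)}$ or less. The expected number of $w$-tuples of representations in distinct batches is at most $(2J)^w=p^{o(1)}$. So with probability $1-o(1/p)$, no such tuple is entirely killed.

Therefore $g\in kA$ with probability $1-o(1/p)$. A union bound over $g$ gives an outcome with $kA=\mathbb Z_p\setminus S$. Since $\delta$ was arbitrary, $f_k(\mathbb Z_p)\ge p^{2/(k+1)-o(1)}$. ∎
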